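\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\num}{num}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Perfect powers in dynamical divisibility sequences}
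\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi\in\Q(x)$ be a rational map of degree $d\ge 2$ under which $0$ has
infinite orbit, and let $A_n$ be the numerator of $\varphi^n(0)$. Are only
finitely many of the $A_n$ perfect powers? Earlier theorems on powers in orbits
either fix the exponent or require $\varphi$ to be a polynomial. We prove
finiteness with neither restriction, assuming that
\begin{enumerate}[(i)]
\item some prime of good reduction divides $A_1$;
\item no iterate of $\varphi$ has a constant multiple of a proper power as its
homogeneous numerator;
\item either $d\le 3$, or some iterate has at least three distinct zeros and
all its zeros are real.
\end{enumerate}
The proof uses Hilbert modular forms. To reach all quadratic maps we work with
Frey curves over CM fields that are isogenous to their conjugates, and we use
iteration of $\varphi$ to establish their modularity.
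\end{abstract}

\maketitle

\section{Introduction}
A basic principle of arithmetic dynamics is that an infinite orbit should meet
a sparse set of numbers only finitely often, unless there is an algebraic
reason to the contrary. Here are two instances, for a map $\varphi\in\Q(x)$ of
degree at least $2$ with iterates $\varphi^n$.
\begin{itemize}
\item Silverman \cite{Silverman} proved that each orbit contains only finitely
many integers, unless $\varphi^2$ is a polynomial.
\item Cahn, Jones and Spear \cite{CJS} determined, for each fixed $f\ge 2$, the
maps having an orbit with infinitely many $f$-th powers. For $f\ge 5$ these all
have the form $cx^j\psi(x)^f$.
\end{itemize}

We study powers in orbits when the exponent is allowed to vary. Write
$\varphi=(F:G)$, where $F$, $G\in\Z[X,Z]$ are coprime forms of degree $d\ge 2$
whose coefficients, taken together, have no common factor. A prime is
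\textbf{good} if it does not divide the resultant of $F$ and $G$. Define
\[
(F_0,G_0)=(X,Z),\qquad (F_{k+1},G_{k+1})=\bigl(F_k(F,G),\,G_k(F,G)\bigr),
\]
so that $\varphi^k=(F_k:G_k)$. For $x=(a:b)\in\PP^1(\Q)$, with $a$, $b$ coprime
integers, let $\num(x)=\lvert a\rvert$. If $0$ has infinite orbit, we call
\[
A_n=\num(\varphi^n(0)),\qquad n\ge 1,
\]
the \emph{dynamical divisibility sequence} of $\varphi$. The name reflects the
fact that $v_q(A_m)\le v_q(A_n)$ whenever $m\mid n$ and $q$ is good. The
numerators of $\varphi^n(\alpha)-\alpha$, for $\alpha\in\Q$, take this form
after conjugating $\varphi$ by a translation. By a \textbf{perfect power} we
mean an integer $u^\ell$ with $u\ge 1$ and $\ell$ prime.

For polynomials the theorem of Schinzel and Tijdeman \cite{ST} controls the
exponent. Ostafe, Pottmeyer and Shparlinski \cite{OPS} used it to prove the
following, which we state over $\Q$.
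\begin{theorem}[Ostafe, Pottmeyer and Shparlinski]\label{thm:OPS}
Let $f\in\Q[x]$ have degree at least $3$ and simple roots, and let $S$ be a
finite set of primes. Only finitely many $\alpha\in\Q$ have an iterate
$f^n(\alpha)$, with $n\ge 1$, that is a proper power of an $S$-integer.
\end{theorem}
The recent work of Ostafe and Tran \cite{OT} also concerns polynomials. In the
work of B\'erczes, Ostafe, Shparlinski and Silverman \cite{BOSS} on
multiplicative dependence in orbits, the exponents vary for polynomials but are
fixed for rational maps. The obstacle is that the Schinzel--Tijdeman theorem is
about $S$-integral points. For a general rational map one faces instead the
equation $F_k(a,b)=cu^\ell$ in arbitrary coprime $a$, $b$, and no general bound
for $\ell$ is known. Bennett and Dahmen \cite{BD} obtained one for cubic forms,
and for certain forms of degrees $4$, $6$ and $12$, provided an associated
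Thue--Mahler equation has no solutions.

Our main result needs no such insolubility hypothesis, and applies to rational
maps.
\begin{theorem}\label{thm:Main1}
Let $\varphi\in\Q(x)$ have degree $d\ge 2$, let $0$ have infinite orbit under
$\varphi$, and let $m\ge 1$. Assume that
\begin{enumerate}[(i)]
\item $A_m$ is divisible by a good prime;
\item no $F_k$ is of the form $cH^f$ with $c\in\Q$, $H\in\Q[X,Z]$ and $f\ge 2$;
\item either $d\le 3$, or for some $j$ the set $\varphi^{-j}(0)$ is contained
in $\PP^1(\R)$ and has at least three elements.
\end{enumerate}
Then $A_n$ is a perfect power for only finitely many multiples $n$ of $m$. In
particular, if (i) holds with $m=1$, the whole sequence has only finitely many
terms that are perfect powers.
\end{theorem}

\noindent\textbf{Remark.}
Condition (i) holds for all but finitely many $m$, by Theorem~\ref{thm:sil}
below. Condition (ii) cannot be omitted, as $\varphi=(x+2)^2$ shows. It holds
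whenever $0$ is not a critical value of any iterate.

For an example, take $\varphi=(x^2+x+5)/(x^2+1)$, whose sequence begins
$5$, $35$, $5515$. The resultant is $17$, so (i) holds with $m=1$. The critical
points $-4\pm\sqrt{17}$ are real and $0$ has no real preimage, so (ii) holds
and $0$ is not periodic. Since $\varphi$ maps $5\Z_5$ injectively to itself,
the orbit of $0$ is infinite, and the theorem applies.

\medskip

We deduce Theorem~\ref{thm:Main1} from a statement that, like
Theorem~\ref{thm:OPS}, concerns all rational orbits at once.
\begin{theorem}\label{thm:Main2}
Let $\varphi\in\Q(x)$ have degree $d\ge 2$. Assume that $0$ is not periodic,
and that (ii) and (iii) hold. There are an integer $k$ and a finite set $T$ of
primes with the following property. For every prime $p\notin T$, only finitely
many elements of $\varphi^k(\PP^1(\Q))$ have a numerator that is a perfect
power divisible by $p$.
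\end{theorem}

The main difficulty lies with quadratic maps such as the one in the example,
which have no real zeros. Our Frey curve is then defined over a CM field. A
critical point of $\varphi$ makes this curve $2$-isogenous to its conjugate, so
that its Galois representations extend to a totally real field. We prove that
they are modular by pulling back two modular curves of level $3$ along a high
iterate of $\varphi$.

Several ingredients come from earlier work. The device of forcing a fixed prime
to divide every high power in a divisibility sequence, and then using it as a
multiplicative prime of a Frey curve, is due to Reynolds \cite{Reynolds} and
Alfaraj \cite{Alfaraj} for elliptic divisibility sequences. Nowroozi and Siksek
\cite{NS} carried it out over general totally real fields. For $d=3$ our Frey
curve is the one attached to a cubic form in \cite{Billerey} and \cite{BD}, and
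Theorem~\ref{thm:Main2} is then close to the arguments of those papers and of
\cite{Reynolds}. For $d=2$ we adapt Darmon's Frey curve of signature
$(\ell,\ell,2)$ \cite{Darmon}, which Ellenberg \cite{Ellenberg} used as a
$\Q$-curve. Proving modularity of such curves through the prime $3$ is an idea
of Ellenberg and Skinner \cite{ES}.

Section~\ref{sec:background} contains the dynamical facts that we need and
disposes of fixed exponents. In Section~\ref{sec:prelim} we quote modularity
and level lowering theorems, and prove two lemmas on the representations
attached to our Frey curves. Section~\ref{sec:key} states
Proposition~\ref{prop:key}, which supplies these curves, and derives both
theorems from it. The curves are constructed in Section~\ref{sec:prop}. We end
by describing the cases that remain open.

\section{Background}\label{sec:background}
Throughout, $0$ is not periodic. Let $\cZ_k=\varphi^{-k}(0)$ be the set of
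roots of $F_k$ in $\PP^1(\overline{\Q})$. These sets are pairwise disjoint,
because a common point of $\cZ_j$ and $\cZ_k$ with $j<k$ would give
$\varphi^{k-j}(0)=0$. Hence there is $k_0\ge 1$ such that $\cZ_k$ contains no
critical point for $k>k_0$. For $k\ge k_0$, each $\theta\in\cZ_k$ then has $d$
distinct preimages, and their multiplicities as roots of $F_{k+1}$ equal that
of $\theta$ as a root of $F_k$. In particular, the non-decreasing sequence
$\#\cZ_k$ is unbounded.

Let $q$ be good, and let $a$, $b$ be integers not both divisible by $q$. Then
$F_k(a,b)$ and $G_k(a,b)$ are not both divisible by $q$, and so
\begin{equation}\label{eqn:num}
v_q\bigl(\num(\varphi^k(a:b))\bigr)=v_q(F_k(a,b)).
\end{equation}

The next result is the $S$-integral form of the theorem of \cite{Silverman},
applied to $1/\varphi(1/x)$. The second iterate of this map is not a
polynomial, as $0$ is not periodic for $\varphi$.
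\begin{theorem}[Silverman]\label{thm:sil}
Suppose $0$ has infinite orbit, and let $T$ be a finite set of primes. For all
but finitely many $n$, the term $A_n$ has a prime factor outside $T$.
\end{theorem}

The following lemma is a dynamical counterpart of lemmas in \cite{Alfaraj} and
\cite{NS}. Those rest on a valuation formula from the formal group, which we
replace by a periodicity argument.
\begin{lemma}\label{lem:prime}
Suppose $0$ has infinite orbit and $A_m$ is divisible by a good prime. Let $T$
be a finite set of primes. There are a constant $\kappa$ and a prime
$p\notin T$ such that $p\mid A_n$ whenever $m\mid n$ and $A_n$ is an $\ell$-th
power with $\ell>\kappa$.
\end{lemma}
\begin{proof}
We may assume that $T$ contains the bad primes. For any good prime $q$ and any
$j\ge 1$, the map $\varphi$ acts on $\PP^1(\Z/q^j\Z)$, and $q^j\mid A_n$
precisely when $\varphi^n$ fixes $0$ in this set. Therefore either $q^j$
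divides no term, or there is an integer $r(q^j)\ge 1$ such that
\begin{equation}\label{eqn:rank}
q^j\mid A_n\iff r(q^j)\mid n.
\end{equation}
Now take a good prime $q\mid A_m$. If $m\mid n$ and $A_n=u^\ell$, then
$q\mid A_n$ and so $q^\ell\mid A_n$. If some $q^j$ divides no term, the lemma
holds vacuously with $\kappa=j$.

Otherwise $r(q^j)\to\infty$, since $A_{r(q^j)}\ge q^j$. By
Theorem~\ref{thm:sil} we may choose $\kappa$ so that $A_{r(q^\kappa)}$ has a
prime factor $p\notin T$. For $\ell>\kappa$, two applications of
\eqref{eqn:rank} give $r(p)\mid r(q^\kappa)\mid n$. Thus $p\mid A_n$.
\end{proof}

For fixed exponents we use a consequence of \cite[Theorem 1]{DG}.
\begin{theorem}[Darmon and Granville]\label{thm:DG}
Let $\ell$ be a prime, and let $H\in\Q[X,Z]$ be a form with at least five
distinct roots whose multiplicities are prime to $\ell$. Then
$H(a,b)=u^\ell$ has only finitely many solutions in integers with
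$\gcd(a,b)=1$.
\end{theorem}

\begin{lemma}\label{lem:fixed}
Assume (ii), and let $k\ge k_0+3$. For each prime $\ell$, there are only
finitely many $x\in\PP^1(\Q)$ for which $\num(\varphi^k(x))$ is an $\ell$-th
power.
\end{lemma}
\begin{proof}
By (ii), some root of $F_{k_0}$ has multiplicity prime to $\ell$. Thus $F_k$
has at least $d^3\ge 8$ such roots. Write $x=(a:b)$ with $a$, $b$ coprime. By
\eqref{eqn:num}, we have $F_k(a,b)=cu^\ell$, where $u\in\Z$ and $c$ is an
$\ell$-th power free integer supported on the bad primes. There are finitely
many such $c$, and we apply Theorem~\ref{thm:DG} to each $F_k/c$.
\end{proof}

\section{Preliminaries on Modularity and Galois Representations}\label{sec:prelim}
Let $L$ be a totally real field, Galois over $\Q$. Write $G_L$ for its absolute
Galois group, $G_\fq$ for a decomposition group at a prime $\fq$, and $\chi$
for the $\ell$-adic cyclotomic character or its reduction. In this paper an
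\textbf{$L$-curve} means one of the following.
\begin{itemize}
\item Type 1: an elliptic curve $E$ over $M=L$.
\item Type 2: an elliptic curve $E$ over $M=L(\sqrt{-2})$, with an $M$-isogeny
$\mu:E\to E^\sigma$ such that $\mu^\sigma\circ\mu=[2]$. Here $\sigma$ generates
$\Gal(M/L)$.
\end{itemize}
Let $\ell$ be an odd prime, and put
$\OO=\Z_\ell[\sqrt2]\subset\overline{\Q}_\ell$. We attach to an $L$-curve a
representation $\rho_\ell:G_L\to\GL_2(\OO)$ satisfying
\begin{equation}\label{eqn:res}
\rho_\ell|_{G_M}\cong T_\ell E\otimes\OO .
\end{equation}
For type 1 this is the definition. For type 2, let $A/L$ be the Weil
restriction of $E$. Over $M$ it is $E\times E^\sigma$, and the map
$(P,Q)\mapsto(\mu^\sigma Q,\mu P)$ descends to an endomorphism of $A$ with
square $2$. We let $\rho_\ell$ be the $\sqrt2$-eigenspace of this endomorphism
on $T_\ell A\otimes\OO$. Projection to the first factor gives \eqref{eqn:res}.

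For either type, $\rho_\ell$ comes from an abelian variety with real
multiplication. So its determinant is $\chi$, and its traces of Frobenius
$t_\fq$ lie in $\Q(\sqrt2)$ and do not depend on $\ell$ \cite{Ribet}. At the
primes above $\ell$ it is potentially semistable, with Hodge--Tate weights
$0$, $1$ for every embedding. We write $\rhobar_\ell$ for its reduction, with
scalars extended to $\overline{\F}_\ell$. We call $E$ \textbf{modular} if some
Hilbert newform $\ff$ over $L$ of parallel weight $2$ has $a_\fq(\ff)=t_\fq$
for almost all $\fq$. A residual representation is modular if it arises from a
Hilbert newform.

We quote three theorems. The first is \cite[Theorem 5]{FLS}.
\begin{theorem}[Freitas, Le Hung and Siksek]\label{thm:FLS}
The $j$-invariants of the non-modular elliptic curves over a given totally real
field form a finite set.
\end{theorem}

The second is the usual consequence of \cite{Langlands} and \cite{Tunnell},
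obtained by lifting the image to $\GL_2(\mathbb{C})$.
\begin{theorem}[Langlands and Tunnell]\label{thm:LT}
A continuous, irreducible, totally odd representation
$G_L\to\GL_2(\overline{\F}_3)$ with solvable image is modular.
\end{theorem}

The third is contained in \cite[Th\'eor\`eme 3.2.2]{BreuilDiamond}, which
builds on work of Kisin, Gee, Barnet-Lamb and Geraghty. It provides both
modularity lifting and level lowering. The \emph{Weil--Deligne type} of a local
representation is the restriction to inertia of its Weil--Deligne
representation, together with the monodromy operator.
\begin{theorem}[Breuil and Diamond]\label{thm:BD}
Let $\ell\ne 2$, $5$. Let $\rhobar:G_L\to\GL_2(\overline{\F}_\ell)$ be modular,
with determinant $\chi$ and with irreducible restriction to
$G_{L(\zeta_\ell)}$. Call a global or local $\ell$-adic lift admissible if it
has determinant $\chi$ and, at primes above $\ell$, is potentially semistable
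with Hodge--Tate weights $0$, $1$ for every embedding.
\begin{enumerate}[(a)]
\item Every finitely ramified admissible lift of $\rhobar$ arises from a
Hilbert newform of parallel weight $2$.
\item Let $\Sigma$ be a finite set of primes of $L$, containing those above
$\ell$ and those where $\rhobar$ ramifies. For each $\fq\in\Sigma$, let an
admissible lift of $\rhobar|_{G_\fq}$ be given. Then $\rhobar$ has an
admissible lift that is unramified outside $\Sigma$ and has, at each
$\fq\in\Sigma$, the Weil--Deligne type of the given lift.
\end{enumerate}
\end{theorem}
By local--global compatibility \cite{Taylor}, \cite{Kisin}, the level of the
newform in (a) is given by the conductors of the Weil--Deligne types.

\medskip

Let $T$ be a finite set of rational primes containing $2$, and let
$\ell\notin T$. An $L$-curve $E$ is a \textbf{$(T,\ell)$-Frey curve} if, at
every prime of $M$ not above $T$, it is semistable and $\ell$ divides the
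valuation of its minimal discriminant. Note that $M/L$ is unramified at these
primes.

\begin{lemma}\label{lem:local}
Let $E$ be a $(T,\ell)$-Frey curve, and let $\fq$ be a prime of $L$ not above
$T$.
\begin{enumerate}[(a)]
\item If $\fq\mid\ell$, then $\rhobar_\ell|_{G_\fq}$ has a crystalline
admissible lift.
\item If $\fq\nmid\ell$, then $\rhobar_\ell$ is unramified at $\fq$. If
moreover $E$ has multiplicative reduction above $\fq$, then the trace of
Frobenius at $\fq$ is $\pm(\Norm(\fq)+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The reduction type of $E$ is the same at all primes above $\fq$, since in type
2 the curve is isogenous to its conjugate. If the reduction is good, then
$\rho_\ell$ is itself crystalline or unramified at $\fq$, as required.

Suppose $E$ has multiplicative reduction at $\fQ\mid\fq$. By Tate's
uniformisation, $\rho_\ell|_{G_\fQ}$ is the twist, by an unramified character
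of order at most $2$, of an extension of $1$ by $\chi$. The class of this
extension is the Kummer class of the Tate parameter, whose valuation is a
non-zero multiple of $\ell$. Thus there is a unique $G_\fQ$-stable line. It is
$G_\fq$-stable, because $G_\fQ$ is normal in $G_\fq$. Hence
$\rho_\ell|_{G_\fq}$ is an extension of an unramified character $\psi$ by
$\psi^{-1}\chi$, with $\psi^2$ trivial on $G_\fQ$. Since the extension class
is restricted from $G_\fq$, the group $\Gal(M_\fQ/L_\fq)$ acts on the Kummer
class through $\psi^2$. The valuation of this class is non-zero and Galois
invariant, so $\psi^2=1$.

It follows that $\psi\otimes\rho_\ell|_{G_\fq}$ is an extension of $1$ by
$\chi$. Its class lies in
\[
H^1(G_\fq,\OO(1))=L_\fq^\times\,\widehat{\otimes}\,\OO
\]
and has valuation in $\ell\OO$. It is therefore congruent modulo $\ell$ to a
class coming from the units of $L_\fq$. The extension defined by a unit class
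is crystalline if $\fq\mid\ell$, and unramified otherwise. Its twist by $\psi$
is an admissible lift of $\rhobar_\ell|_{G_\fq}$, with diagonal characters
$\psi\chi$ and $\psi$. Both assertions follow.
\end{proof}

The first half of the next proof follows the unit argument of Freitas and
Siksek \cite{FS}, who treat curves of type 1.
\begin{lemma}\label{lem:irred}
There is a constant $C_L$ such that, for every $(T,\ell)$-Frey curve with
$\ell>C_L$, the restriction of $\rhobar_\ell$ to $G_{L(\zeta_\ell)}$ is
irreducible.
\end{lemma}
\begin{proof}
We may suppose that $\ell\ge 7$ is unramified in $L(\sqrt{-2})$. Let
$\fl\mid\ell$. By \eqref{eqn:res} and \cite[\S1]{Serre}, inertia at $\fl$ acts
on its Jordan--H\"older factors in $\rhobar_\ell$ either through $1$ and
$\chi$, or through the two fundamental characters of level $2$. The ratio of
the two characters has order $\ell-1$ or $\ell+1$.

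Suppose first that $\rhobar_\ell$ is reducible, with Jordan--H\"older
characters $\psi_1$, $\psi_2$. Away from $\ell$, the eigenvalues of inertia on
$T_\ell E$ are $12$th roots of unity. As $[M:L]\le 2$, the characters
$\psi_i^{24}$ are unramified away from $\ell$. If $\psi_1$ is fundamental of
level $2$ at $\fl$, then the residue field at $\fl$ contains $\F_{\ell^2}$,
since $\psi_1$ is a character of all of $G_\fl$. So in every case local class
field theory identifies $\psi_1^{-1}$, on the units at $\fl$, with the trivial
character or with the norm from the residue field to $\F_\ell$ or
$\F_{\ell^2}$. Each of these is a product of distinct embeddings of the residue
field in $\overline{\F}_\ell$.

The ring homomorphisms $\OO_L\to\overline{\F}_\ell$ are permuted simply
transitively by $\Gal(L/\Q)$. After fixing one of them, the embeddings that
occur above, for all $\fl\mid\ell$, correspond to a subset
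$I\subseteq\Gal(L/\Q)$. Global reciprocity for $\psi_1^{24}$ gives
\begin{equation}\label{eqn:unit}
\ell\;\Big|\;\Norm_{L/\Q}\Bigl(\prod_{g\in I}g(\varepsilon)^{24}-1\Bigr)
\qquad\text{for all }\varepsilon\in\OO_L^\times .
\end{equation}
Since $L$ is totally real, Dirichlet's unit theorem provides, for each proper
non-empty $I$, a unit for which this norm is non-zero. So for large $\ell$ the
set $I$ is empty or is the whole group. As $\psi_1\psi_2=\chi$, one of the
$\psi_i$ is then unramified above $\ell$. Its order divides $24h$, where $h$ is
the class number of $L$. Thus $E$, or a curve isogenous to it, has a point of
order $\ell$ over a field of degree at most $48h[L:\Q]$. Merel's theorem
\cite{Merel} now bounds $\ell$.

We may therefore suppose that $\rhobar_\ell$ is irreducible. If its restriction
to $G_{L(\zeta_\ell)}$ is reducible, then by Clifford's theorem this
restriction is a sum of two characters, and the image of $\rhobar_\ell$ has
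order prime to $\ell$. The two characters are distinct, as otherwise the
projective image would be cyclic. Hence $\rhobar_\ell$ is induced from the
quadratic extension $L'$ of $L$ inside $L(\zeta_\ell)$. This extension is
ramified at $\fl$, so a generator of tame inertia at $\fl$ acts non-trivially
on $L'$ and has trace $0$. The ratio of its eigenvalues is then $-1$, whereas
it has order $\ell\pm1$. This is a contradiction.
\end{proof}

\section{A Key Proposition and the Proofs of Theorems~\ref{thm:Main1}
and~\ref{thm:Main2}}\label{sec:key}
We now turn to the equation
\begin{equation}\label{eqn:main}
\num(\varphi^k(x))=u^\ell,\qquad x\in\PP^1(\Q),\quad u\ge 1,\quad
\ell\text{ prime}.
\end{equation}
\begin{proposition}\label{prop:key}
Assume that $0$ is not periodic and that (iii) holds, and let $k$ be
sufficiently large. There are a totally real Galois field $L$, a finite set $T$
of primes containing $2$, and a finite set $\cE\subset\PP^1(\Q)$, depending
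only on $\varphi$ and $k$, with the following property. Let $(x,u,\ell)$
satisfy \eqref{eqn:main} with $x\notin\cE$, $\ell\notin T$ and $\ell>d^k$, and
let $p\notin T$ be a prime dividing $u$. Then there is an $L$-curve $E$ such
that
\begin{enumerate}[(a)]
\item $E$ is a $(T,\ell)$-Frey curve;
\item $E$ has multiplicative reduction at some prime above $p$;
\item $E$ is modular.
\end{enumerate}
\end{proposition}
We postpone the proof to Section~\ref{sec:prop}, and first draw the
consequences.

\begin{proof}[Proof of Theorem~\ref{thm:Main2}]
Take $k\ge k_0+3$ large enough for Proposition~\ref{prop:key}, and let $L$, $T$,
$\cE$ be as there. Fix $p\notin T$. By Lemma~\ref{lem:fixed}, it is enough to
bound $\ell$ for the solutions of \eqref{eqn:main} with $x\notin\cE$ and
$p\mid u$. Suppose that $\ell$ exceeds $5$, $p$, $d^k$, $C_L$ and every element
of $T$, and let $E$ be the curve supplied by the proposition.

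By (c) and Lemma~\ref{lem:irred}, the representation $\rhobar_\ell$ satisfies
the hypotheses of Theorem~\ref{thm:BD}. Let $\Sigma$ be the set of primes of
$L$ above $T\cup\{\ell\}$. By Lemma~\ref{lem:local}, $\rhobar_\ell$ is
unramified outside $\Sigma$ and has crystalline admissible lifts at the primes
above $\ell$. At a prime $\fq$ above $T$ we take the lift $\rho_\ell|_{G_\fq}$.
Theorem~\ref{thm:BD} shows that $\rhobar_\ell$ arises from a Hilbert newform
$\ff$ of parallel weight $2$ and trivial character, whose level is supported
above $T$.

The exponent of $\fq$ in this level is the conductor exponent of
$\rho_\ell|_{G_\fq}$. It is at most that of an abelian variety of dimension $1$
or $2$ over $L_\fq$, and so is bounded in terms of $L$ and $\fq$ \cite{BK}.
Hence $\ff$ belongs to a finite set that depends only on $L$ and $T$.

By (b) and Lemma~\ref{lem:local}, there are a prime $\fp\mid p$ of $L$ and a
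prime $\lambda\mid\ell$ of the coefficient field of $\ff$ such that
\[
a_\fp(\ff)\equiv\pm(\Norm(\fp)+1)\pmod{\lambda}.
\]
The two sides are unequal, since
$\lvert a_\fp(\ff)\rvert\le 2\sqrt{\Norm(\fp)}$ by \cite{Blasius}. So $\ell$
divides the norm of one of finitely many non-zero algebraic integers, and is
bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main1}]
Let $k\ge k_0+3$ and $T$ be as in the proof of Theorem~\ref{thm:Main2}. Apply
Lemma~\ref{lem:prime} to this set $T$, obtaining $\kappa$ and $p\notin T$. The
points $\varphi^n(0)$ with $n\ge k$ are distinct and lie in
$\varphi^k(\PP^1(\Q))$. Suppose that $m\mid n$ and $A_n=u^\ell$ with $\ell$
prime. If $\ell>\kappa$, then $p\mid A_n$, and Theorem~\ref{thm:Main2} leaves
finitely many possibilities for $n$. Each prime $\ell\le\kappa$ contributes
finitely many more, by Lemma~\ref{lem:fixed}.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:prop}
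We begin by splitting hypothesis (iii) into three cases.
\begin{lemma}\label{lem:cases}
At least one of the following holds.
\begin{enumerate}[(A)]
\item For some $j$, the set $\cZ_j$ is real and has at least three elements.
\item $d=3$.
\item $d=2$, and there are an integer $j$ and a real critical point $c$ such
that $\#\cZ_j=2$ and $\varphi(c)\notin\cZ_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $d=2$. There are then two critical points, and their images are
distinct. Suppose that the critical points are not real. Then they are complex
conjugate, so the critical values are not real either. The discriminant of
$t_1F-t_0G$ is a real quadratic form in $(t_0,t_1)$ that vanishes exactly at the
critical values, and hence is definite. It is positive definite, because some
fibre has a real point. So every real point has two distinct real preimages,
and (A) holds with $j=2$.

If the critical points are real, let $j$ be the largest index with
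$\#\cZ_j\le 2$. Since $\#\cZ_{j+1}\ge 3$, the set $\cZ_j$ has exactly two
elements, and they are not both critical values. This gives (C).
\end{proof}

Fix one case that holds. In case (A), let $L$ be the field generated by
$\cZ_j$. It is Galois and totally real, since $\cZ_j$ is real and Galois
stable. In case (B), let $L=\Q$. In case (C), write $\cZ_j=\{z_1,z_2\}$, let
$\Q(\sqrt{D})$ be the field that these points generate, and put
\[
L=\begin{cases}
\Q(c,\sqrt{D})&\text{if }D>0,\\
\Q(c,\sqrt{-2D})&\text{if }D<0.
\end{cases}
\]
Here $\Q(c)$ is $\Q$ or a real quadratic field, so $L$ is again Galois and
totally real. When $D<0$, the points $z_1$, $z_2$ are defined over
$L(\sqrt{-2})$ and are interchanged by $\sigma$. We require that $k\ge 5$, that
$\#\cZ_k\ge 5$, and in cases (A) and (C) that $k>j$.

For $\theta\in\overline{\Q}$ put $\Lambda_\theta=X-\theta Z$, and put
$\Lambda_\infty=Z$. Let $[\theta,\theta']$ be the determinant of the pair of
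linear forms $\Lambda_\theta$, $\Lambda_{\theta'}$. For $0\le i\le k$ we have
\[
F_i=c_i\prod_{\theta\in\cZ_i}\Lambda_\theta^{e_\theta},\qquad
c_i\in\Q^\times,\quad 1\le e_\theta\le d^k .
\]
In case (C), let $v=\varphi(c)$. There are unique non-zero constants $\gamma$,
$s_1$, $s_2$, with $\gamma\in L$, such that
\begin{equation}\label{eqn:crit}
\Lambda_v(F,G)=\gamma\Lambda_c^2,\qquad
\Lambda_v=s_1\Lambda_{z_1}+s_2\Lambda_{z_2}.
\end{equation}

Let $W$ be the union of $\cZ_0,\dots,\cZ_k$ with the sets of critical points
and critical values, and let $N$ be the field generated by $W$ over
$L(\sqrt{-2})$. Choose a finite set $T$ containing $2$, $3$, the bad primes and
the primes that ramify in $N$. Enlarge it so that, at all primes not above $T$,
the forms $\Lambda_\theta$ with $\theta\in W$ are integral and the following
are units: the $c_i$, the $[\theta,\theta']$ for distinct $\theta$,
$\theta'\in W$, and in case (C) also $\gamma$, $s_1$, $s_2$. Call a pair of
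integers \emph{$T$-primitive} if it is non-zero and all its common prime
factors lie in $T$.

Now let $(x,u,\ell)$ satisfy \eqref{eqn:main} with $\ell\notin T$ and
$\ell>d^k$. Put $y_i=\varphi^{k-i}(x)$ for $0\le i\le k$.
\begin{lemma}\label{lem:val}
Let $(a,b)$ be a $T$-primitive pair representing $y_i$, and let $\fQ$ be a
prime of $N$ not above $T$. The numbers $\Lambda_\theta(a,b)$, for
$\theta\in\cZ_i$, are non-zero, and their valuations at $\fQ$ are non-negative
multiples of $\ell$. Exactly one of these valuations is positive if
$\fQ\mid u$, and none is positive otherwise.
\end{lemma}
\begin{proof}
If $\fQ$ divided two of these numbers, it would divide both $a$ and $b$, since
the corresponding determinant is a unit. By \eqref{eqn:num},
\[
\sum_{\theta\in\cZ_i}e_\theta\,v_\fQ(\Lambda_\theta(a,b))=\ell\,v_\fQ(u).
\]
At most one term on the left is non-zero, and $e_\theta<\ell$.
\end{proof}

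Let $p\notin T$ be a prime dividing $u$, and fix a prime $\fP$ of $N$ above
$p$. By Lemma~\ref{lem:val}, for each $i$ there is a unique
$\theta^{(i)}\in\cZ_i$ with $y_i\equiv\theta^{(i)}\pmod{\fP}$. Good reduction
and uniqueness give
\begin{equation}\label{eqn:branch}
\theta^{(0)}=0,\qquad \varphi(\theta^{(i+1)})=\theta^{(i)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:key} in cases (A) and (B)]
We first find an index $i\le k$ and a $G_L$-stable set of three points
$\Theta=\{\theta_1,\theta_2,\theta_3\}\subseteq\cZ_i$ containing
$\theta^{(i)}$. In case (A), take $i=j$ and any three points of $\cZ_j$ that
include $\theta^{(j)}$.

In case (B), let $i\ge 1$ be least such that $\theta^{(i-1)}$ is not a critical
value. There are at most four critical values, and the points
$\theta^{(0)},\theta^{(1)},\dots$ are distinct, so $i\le 5$. The fibre of a
cubic map above a rational critical value consists of one point, or of two
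points of different multiplicities. Its points are therefore rational. By
\eqref{eqn:branch} and induction, $\theta^{(i-1)}$ is rational, and we take
$\Theta=\varphi^{-1}(\theta^{(i-1)})$.

Write $y_i=(a:b)$ with $a$, $b$ coprime, and put
\[
w_1=[\theta_2,\theta_3]\Lambda_{\theta_1}(a,b),\quad
w_2=[\theta_3,\theta_1]\Lambda_{\theta_2}(a,b),\quad
w_3=[\theta_1,\theta_2]\Lambda_{\theta_3}(a,b).
\]
Then $w_1+w_2+w_3=0$. Let $\eta_1=w_2-w_3$, $\eta_2=w_3-w_1$ and
$\eta_3=w_1-w_2$. An element of $G_L$ that induces the permutation $\pi$ of
$\Theta$ sends $w_r$ to $\operatorname{sgn}(\pi)w_{\pi(r)}$, and hence $\eta_r$
to $\eta_{\pi(r)}$. So the curve
\[
E\;:\;Y^2=(X-\eta_1)(X-\eta_2)(X-\eta_3)
\]
is defined over $L$. The differences of the $\eta_r$ are $\pm3w_1$, $\pm3w_2$,
$\pm3w_3$, and therefore
\[
\Delta=2^4\,3^6(w_1w_2w_3)^2,\qquad
j(E)=\frac{2^8(w_1^2+w_1w_2+w_2^2)^3}{(w_1w_2w_3)^2}.
\]
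By Lemma~\ref{lem:val}, at a prime not above $T$ the $w_r$ are integral and at
most one of them is a non-unit. The model is thus minimal and semistable there,
and $\ell$ divides the valuation of $\Delta$. Valuations in $L$ and $N$ agree
here, as $N$ is unramified outside $T$. This proves (a). Since
$\theta^{(i)}\in\Theta$, we have $\fP\mid\Delta$, which proves (b).

There are finitely many possibilities for $(i,\Theta)$. For each of them,
$j(E)$ is a non-constant rational function of $x$. By Theorem~\ref{thm:FLS}, we
obtain (c) after excluding a finite set $\cE$ of values of $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} in case (C)]
Write $y_{j+1}=(a':b')$ with $a'$, $b'$ coprime. The pair
$(a,b)=(F(a',b'),G(a',b'))$ is $T$-primitive and represents $y_j$. Put
\[
U=\frac{s_1}{\gamma}\Lambda_{z_1}(a,b),\qquad
V=\frac{s_2}{\gamma}\Lambda_{z_2}(a,b),\qquad
w=\Lambda_c(a',b')\in L.
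\]
Then $U+V=w^2$ by \eqref{eqn:crit}. We take
\[
E\;:\;Y^2=X^3+2wX^2+UX,
\]
for which
\begin{equation}\label{eqn:inv}
\Delta=64U^2V,\qquad c_4=16(U+4V),\qquad j(E)=\frac{64(U+4V)^3}{U^2V}.
\end{equation}
By Lemma~\ref{lem:val}, at a prime not above $T$ the valuations of $U$ and $V$
are non-negative multiples of $\ell$, and at most one is positive. At $\fP$
exactly one is positive. So the model is minimal and semistable outside $T$,
with $\ell$ dividing the valuations of $\Delta$, and it has multiplicative
reduction at $\fP$.

Since $U/V$ is a M\"obius function of $y_j$, formula \eqref{eqn:inv} shows that
\[
j(E)=J(x),\qquad J=J_0\circ\varphi^{k-j},
\]
where $J_0$ is a fixed rational function of degree $3$, with a double pole at
$z_1$ and a simple pole at $z_2$. If $D>0$, then $E$ is defined over $L$, and
Theorem~\ref{thm:FLS} completes the proof as before.

Suppose then that $D<0$, and let $M=L(\sqrt{-2})$. The automorphism $\sigma$
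interchanges $z_1$ with $z_2$ and $s_1$ with $s_2$, and hence $U$ with $V$. The
quotient of $E$ by the point $(0,0)$ is
\[
Y^2=X^3-4wX^2+4VX,
\]
and the quotient isogeny preserves $dX/Y$ up to sign. The substitution
$X=-2X'$, $Y=(\sqrt{-2})^3Y'$ turns this curve into $E^\sigma$. We obtain an
$M$-isogeny $\mu:E\to E^\sigma$ that multiplies the invariant differential by
$\pm\sqrt{-2}$. Then $\mu^\sigma\circ\mu$ multiplies it by $2$, and so equals
$[2]$. Thus $E$ is an $L$-curve of type 2, and it satisfies (a) and (b).

It remains to prove (c). We claim that, for all but finitely many $x$, the
image of $G_M$ on $E[3]$ contains $\SL_2(\F_3)$. Suppose that it does not. No
proper subgroup of $\SL_2(\F_3)$ surjects onto the alternating group
$\mathfrak{A}_4$, so the projective image in
$\PGL_2(\F_3)\cong\mathfrak{S}_4$ does not contain $\mathfrak{A}_4$. It
therefore lies in a subgroup of order $6$ or $8$. Accordingly, $J(x)$ is the
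image of an $M$-point of $X_0(3)$ or of $X_{\mathrm{ns}}^+(3)$.

These are covers of the $j$-line of degrees $4$ and $3$. Geometrically both are
quotients of $X(3)$, which has Galois group $\mathfrak{A}_4$ over the $j$-line,
and in both the monodromy around $j=\infty$ is a $3$-cycle. Let $C$ be the
normalised pull-back of either cover along $J$. We show that $C$ is
geometrically irreducible of genus at least $2$.

Pulling back along $J_0$ replaces $\mathfrak{A}_4$ by a subgroup of index
dividing $3$. This subgroup contains an element of order $3$, since $J_0$ has a
simple pole, and so it is $\mathfrak{A}_4$. Each further pull-back along
$\varphi$ replaces the group by a subgroup of index at most $2$. As
$\mathfrak{A}_4$ has no subgroup of index $2$, the group never changes, and $C$
is geometrically irreducible. The poles of $J$ are the points of $\cZ_k$, and
their orders are powers of $2$. The monodromy of $C$ around each of them is
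therefore a $3$-cycle. The Riemann--Hurwitz formula gives
\[
2g(C)-2\;\ge\;-8+2\,\#\cZ_k\;\ge\;2 .
\]
By Faltings' theorem $C(M)$ is finite, which proves the claim. Let $\cE$ be the
finite set of exceptions.

For $x\notin\cE$, the image of $G_{M(\zeta_3)}$ under $\rhobar_3$ is
$\SL_2(\F_3)$, by \eqref{eqn:res}. Hence $\rhobar_3$ is irreducible on
$G_{L(\zeta_3)}$. It is totally odd, as its determinant is $\chi$. Its image is
solvable, since a subgroup of index at most $2$ embeds in $\GL_2(\F_3)$. By
Theorem~\ref{thm:LT} it is modular. Theorem~\ref{thm:BD}(a) now shows that
$\rho_3$ arises from a Hilbert newform of parallel weight $2$. So $E$ is
modular, and the proposition is proved.
\end{proof}

\section{Final Remarks}

\subsection*{Effectivity}
Our proofs give no bound for the largest index of a perfect power. Faltings'
theorem enters through Theorem~\ref{thm:DG}, and also through the exceptional
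set $\cE$. When $d=3$ the Frey curves are defined over $\Q$, where all elliptic
curves are modular, and one may take $\cE$ to be empty.

\subsection*{The hypothesis on the first term}
We do not prove finiteness for the whole sequence when $A_1$ has no good prime
factor. Under (ii) and (iii), Theorem~\ref{thm:Main1} does show that every
sufficiently large $m$ divides only finitely many indices of perfect powers.
Thus these indices have density zero, and only finitely many of them are
supported on a given finite set of primes. Prime indices are out of reach of
the method, because no fixed prime is then forced to divide $A_n$.

\subsection*{Maps of higher degree}
The problem also remains open for maps of degree at least $4$ that fail (iii).
Section~\ref{sec:background} applies to them unchanged, and any three zeros of
an iterate give a Frey curve. What is missing is modularity and level lowering
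over the field of definition of that curve, which in general is neither totally
real nor CM.

\end{document}
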